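# $B_\infty$-algebras classify monoidal derived categories generated by the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Zhang constructed a tensor product $\boxtimes_A$ on the derived category of a $B_\infty$-algebra $A$. We prove that, over any field, their construction underlies an equivalence of $\infty$-categories. It identifies strictly unital $B_\infty$-algebras, up to quasi-isomorphism, with the linear presentably monoidal $\infty$-categories whose unit is a compact generator. For this we compute the cohomology of the Getzler–Jones operad $B_\infty$: its projection onto the brace operad is a quasi-isomorphism over $\mathbb Z$, so $B_\infty$ is an $E_2$-operad. As an application, the Yoneda $B_\infty$-algebra of a finite-dimensional local Hopf algebra is a complete invariant of its twist class.

## 1. Introduction

A monoidal derived category generated by its unit is a category of modules over the derived endomorphism algebra of that unit. The tensor product should therefore be encoded by extra operations on this algebra. Lurie [HA] showed that an $E_2$-structure is exactly what is needed. In algebra, however, the operations at hand often form a $B_\infty$-structure in the sense of Getzler and Jones [GJ], that is, a dg bialgebra structure on the bar construction. Shoikhet [Sh] and Lowen–Van den Bergh [LV] found such structures on the derived endomorphisms of the unit of suitable abelian monoidal categories.

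Liu, Wang and Zhang recently went in the other direction. For a strictly unital $B_\infty$-algebra $A$, they define an explicit product $\boxtimes_A$ on the derived category $\mathcal D_\infty(A)$ of right $A_\infty$-modules and prove that it is monoidal triangulated [LWZ, Theorem A]. It is natural to ask which monoidal categories arise, how much of $A$ they remember, and which monoidal functors come from morphisms of algebras. We answer these questions for enhanced categories.

Fix a field $\Bbbk$. Let $\mathcal B$ be the $\infty$-category obtained from strictly unital $B_\infty$-algebras by inverting quasi-isomorphisms. Let $\mathcal M$ be the $\infty$-category of $\Bbbk$-linear presentably monoidal $\infty$-categories whose unit is a compact generator. Its morphisms are the $\Bbbk$-linear colimit-preserving monoidal functors.

**Theorem A** (= Proposition 4.3 and Theorem 4.4). *There is a functor $\mathbf D\colon\mathcal B\to\mathcal M$ with the following properties.*

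1. *The homotopy category of $\mathbf D(A)$ is equivalent to $(\mathcal D_\infty(A),\boxtimes_A)$ as a monoidal triangulated category.*
2. *The functor $\mathbf D$ is an equivalence of $\infty$-categories.*

Part (1) lifts the theorem of [LWZ] to a coherent and functorial structure. Part (2) adds a converse, a uniqueness statement and a description of all monoidal functors. Every object of $\mathcal M$ is $\mathbf D(A)$ for an $A$ that is unique up to quasi-isomorphism, and the space of monoidal functors $\mathbf D(A)\to\mathbf D(A')$ is the derived space of $B_\infty$-morphisms $A\to A'$.

Theorem A does not follow formally from Lurie's theorem, because one must first compare $B_\infty$-structures with $E_2$-structures. The brace operad $\mathrm{Br}$, a quotient of the operad $B_\infty$, is an $E_2$-operad [MS]. For $B_\infty$ itself, Batanin and Shoikhet record that even the cohomology is unknown [BS, Section 3], and we know of no later computation. Our second result supplies one.

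**Theorem B** (= Theorem 3.2). *Over any commutative ring, each $B_\infty(n)$ is a bounded complex of finitely generated free modules over the group ring of $\Sigma_n$, and $B_\infty\to\mathrm{Br}$ is a quasi-isomorphism. Thus $B_\infty$ is an $E_2$-operad, and its cohomology is the Gerstenhaber operad.*

Both theorems rest on one observation, Proposition 3.1. The bar construction of a free $B_\infty$-algebra is, as a dg algebra, the tensor algebra on the shifted generators together with a contractible complex. The freeness here is a differential form of the description of cofree Hopf algebras by Loday and Ronco [LR], whose structure theorem was extended to the dg setting by Gálvez-Carrillo, Ronco and Tonks [GRT]. We give a direct construction that works over $\mathbb Z$, and we extract its homological consequences.

Two other results are close to Theorem B. In characteristic zero, Tamarkin constructed a map from a resolution of the Gerstenhaber operad to $B_\infty$; see [Hi1]. Young [Yo] established a bar–cobar duality between brace algebras and conilpotent dg Hopf algebras.

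Our last result concerns Hopf algebras. An example in [LWZ, Section 6] shows that the Yoneda $B_\infty$-algebra can depend on the coproduct. In the local case we determine exactly what it retains.

**Theorem C** (= Theorem 5.2). *Let $H$ and $H'$ be finite-dimensional local Hopf algebras. Their normalized Yoneda $B_\infty$-algebras are isomorphic in $\mathcal B$ if and only if $H'$ is isomorphic to a Drinfeld twist of $H$.*

**Organization.** Section 2 fixes definitions and states the results we quote. Section 3 describes free $B_\infty$-algebras and proves Theorem B. Section 4 constructs $\mathbf D$ and proves Theorem A. Section 5 treats Koszul duality and Hopf algebras.

**Conventions.** Grading is cohomological, and $(sA)^i=A^{i+1}$. Koszul signs are implicit in Sweedler notation. We write $T(W)$ for the tensor algebra and $T^c(W)$ for the tensor coalgebra with deconcatenation. For a dg or $E_1$-algebra $R$, we write $\mathbf{Mod}_R$ for its derived $\infty$-category of right modules.

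## 2. $B_\infty$-algebras and comodules

### 2.1. The operads $B_\infty$ and $\mathrm{Br}$

A *$B_\infty$-algebra* is a graded module $A$ with a dg bialgebra structure $(\widehat m,\widehat\mu)$ on the coalgebra $T_A=T^c(sA)$, whose unit is the empty word. Projecting to $sA$ gives maps $m$ and $\mu$, with components
$$m^n\colon(sA)^{\otimes n}\to sA,\qquad \mu^{p,q}\colon(sA)^{\otimes p}\otimes(sA)^{\otimes q}\to sA,$$
and these determine the structure. We regard $A$ as a complex by means of $m^1$. Morphisms are strict: they are linear maps $f$ such that $T^c(sf)$ is a map of dg bialgebras. The bialgebra $T_A$ is conilpotent, so it has an antipode $S$.

The axioms are multilinear with integer coefficients. They define a dg operad $B_\infty$ over $\mathbb Z$, and by base change over any commutative ring. Imposing $m^n=0$ for $n\ge3$ and $\mu^{p,q}=0$ for $p\geq2$ gives the *brace operad* $\mathrm{Br}$. In particular $B_\infty(2)=\mathrm{Br}(2)$.

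We use two facts about $\mathrm{Br}$.

- In positive arities it is the complexity-two sequence operad. Hence it is $\Sigma$-free, of finite rank in each arity, and weakly equivalent to the chains on the little squares operad $\mathcal C_2$ [MS, Theorems 3.5 and 4.1].
- Its cohomology is therefore the Gerstenhaber operad. This operad is generated in arity two and is free of rank $n!$ in arity $n$ [Co].

### 2.2. Strict units

As in [LWZ], we call $A$ *strictly unital* if its $A_\infty$-structure has a strict unit $e$ and, for $p,q\geq1$, the map $\mu^{p,q}$ vanishes whenever an argument is $\mathsf e=se$. For $w\in sA$ we then have $m^2(\mathsf e,w)=w$ and $m^2(w,\mathsf e)=-(-1)^{|w|}w$. All other $m^n$ vanish on words containing $\mathsf e$.

**Lemma 2.1.** *For any $B_\infty$-algebra $A$, these rules make $A_+=\Bbbk e\oplus A$ a strictly unital $B_\infty$-algebra. The functor $A\mapsto A_+$ is left adjoint to forgetting the unit, and it preserves brace algebras.*

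*Proof.* The $A_\infty$-identities for $A_+$ are standard. By cofreeness, it remains to check, for nonempty words $x,y,z$, that
$$\mu(\widehat\mu(x,y),z)=\mu(x,\widehat\mu(y,z)),\qquad m\widehat\mu(x,y)=\mu(\widehat mx,y)+(-1)^{|x|}\mu(x,\widehat my).$$
We may assume that $\mathsf e$ occurs. The map $\widehat\mu$ never removes a letter $\mathsf e$, and $\widehat m$ removes at most one. Neither map produces the empty word. So both sides of the first identity vanish.

If $\mathsf e$ occurs at least twice, both sides of the second identity vanish as well; for $x=y=\mathsf e$, use $\widehat\mu(\mathsf e,\mathsf e)=0$. Suppose it occurs once. After passing to the opposite product if necessary, we may write $x=u\mathsf ev$. Both sides then equal $\mu(v,y)$ if only $u$ is empty, and $-(-1)^{|u|}\mu(u,y)$ if only $v$ is empty. In the other two cases both sides are zero. The remaining assertions are immediate. ∎

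Consequently, the operads for strictly unital $B_\infty$-algebras and brace algebras are $\Bbbk$ in arity zero, and agree with $B_\infty$ and $\mathrm{Br}$ in positive arities.

### 2.3. Comodules

Let $C$ be a conilpotent dg coalgebra with cobar construction $U=\Omega C$. Twisted tensor products give adjoint functors
$$X\mapsto LX=X\otimes_\tau U,\qquad M\mapsto\widetilde M=M\otimes_\tau C$$
between right dg $C$-comodules and right dg $U$-modules. A comodule map $f$ is a *weak equivalence* if $Lf$ is a quasi-isomorphism, or equivalently if its cone is coacyclic. Let $\mathbf{Co}(C)$ be the $\infty$-categorical localization at these maps.

We use the following facts from [LH, Chapters 2 and 4] and [Po, Sections 4 and 6].

**(K1)** The two functors preserve weak equivalences, and the unit and counit are weak equivalences. Hence $\mathbf{Co}(C)\simeq\mathbf{Mod}_U$, with $\Bbbk$ corresponding to $U$. Coproducts and cofibre sequences are represented by direct sums and short exact sequences of comodules. Corestriction along $C\to C'$ corresponds to derived extension of scalars along $\Omega C\to\Omega C'$.

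**(K2)** If $Y$ is injective as a graded comodule, then morphisms $X\to Y$ in the homotopy category of $\mathbf{Co}(C)$ are homotopy classes of comodule maps.

**(K3)** Let $C=T_A$ for an $A_\infty$-algebra $A$. Then $H(U)=\Bbbk1\oplus H(A)$ as an algebra. Dg $U$-modules are the $A_\infty$-modules with no unit condition, and $A_\infty$-morphisms $M\to N$ are the comodule maps $\widetilde M\to\widetilde N$. If $A$ has a strict unit $e$, this identifies $\mathcal D_\infty(A)$ with the full subcategory of the derived category of $U$ on whose cohomology $e$ acts as the identity.

### 2.4. Results from higher algebra

Put $\mathcal E=\mathrm{Alg}_{E_2}(\mathbf{Mod}_\Bbbk)$.

**(H1)** The functor $R\mapsto\mathbf{Mod}_R$ is an equivalence $\mathcal E\to\mathcal M$, with inverse $\mathrm{End}(\mathbb 1)$ [HA, Section 4.8.5 and Theorem 5.1.2.2]. In particular, a morphism of $\mathcal M$ is invertible if it is bijective on the graded endomorphism rings of the units.

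Call a functor to $\mathbf{Mod}_\Bbbk$ *algebraic* if it is conservative, it has a left adjoint, and its source has geometric realizations which it preserves.

**(H2)** The forgetful functor on $\mathcal E$ is algebraic, with free algebras $\bigoplus_{n\ge0}(C_*\mathcal C_2(n)\otimes V^{\otimes n})_{h\Sigma_n}$ [HA, Sections 3.1 and 3.2]. Let $\mathcal P$ be a dg operad whose components are bounded complexes of free $\Bbbk\Sigma_n$-modules. Then the forgetful functor on $\mathcal P$-algebras localized at quasi-isomorphisms is also algebraic, and its left adjoint is the strict free algebra functor. This follows from rectification for $\Sigma$-cofibrant operads [WY, Section 7], which extends [Ha, Theorem 4.10].

**(H3)** A functor over $\mathbf{Mod}_\Bbbk$ between two algebraic functors is an equivalence if the comparison map of free algebras is an equivalence for every $V$ [HA, Corollary 4.7.3.16].

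## 3. Free $B_\infty$-algebras and the $B_\infty$-operad

In the next proposition the ground ring is a field or $\mathbb Z$, and $V$ is a complex of free modules. Let $\mathsf F(V)$ be the free $B_\infty$-algebra on $V$, without unit. It is graded by *weight*, with $V$ in weight one.

**Proposition 3.1.** *Put $W=sV$ and $D=\bigoplus_{r\ge2}(s\mathsf F(V))^{\otimes r}$.*

1. *There is a natural isomorphism of dg algebras*
$$T_{\mathsf F(V)}\cong T(W\oplus D\oplus\partial D),$$
*where $\partial D$ is a shifted copy of $D$ and the differential maps $D$ isomorphically onto $\partial D$.*
2. *The map of dg bialgebras $T(W)\to T_{\mathsf F(V)}$, with $W$ primitive, is a homotopy equivalence of complexes in each weight.*
3. *As a graded module, and naturally in $V$, the weight $n$ part of $\mathsf F(V)$ is a finite direct sum of shifts of $V^{\otimes n}$.*

*Proof.* We build a dg bialgebra of the required shape and then verify the universal property.

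*Construction.* We construct weight-graded dg bialgebras $T^{(1)}\subset T^{(2)}\subset\cdots$ and graded submodules $P_n\subset T^{(n)}_n$. They will be such that $T^{(n)}$ agrees as a coalgebra with $T^c(P_1\oplus\dots\oplus P_n)$ in weights at most $n$. Start with $T^{(1)}=T(W)$ and $P_1=W$.

Given $T^{(n-1)}$, let $D_n$ be the graded module of words $[p_1|\cdots|p_r]$ of length $r\geq2$ and total weight $n$, with letters in $P_1\oplus\dots\oplus P_{n-1}$. Form the free product of dg algebras
$$T^{(n)}=T^{(n-1)}*T(D_n\oplus\partial D_n),\qquad dx=\partial x\quad(x\in D_n).$$
A dg algebra map out of $T^{(n)}$ is the same as a dg algebra map out of $T^{(n-1)}$ together with an arbitrary linear map of degree zero on $D_n$. We may therefore extend the coproduct by
$$\Delta[p_1|\cdots|p_r]=\sum_{i=0}^r[p_1|\cdots|p_i]\otimes[p_{i+1}|\cdots|p_r].$$
Here the shorter words already belong to $T^{(n-1)}$. Coassociativity and the counit axiom are equalities of dg algebra maps, and they hold on $T^{(n-1)}$ and on $D_n$. So $T^{(n)}$ is a dg bialgebra.

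Let $P_n$ be the module of primitive elements of weight $n$. We claim that
$$T^{(n)}_n=P_n\oplus D_n.\tag{3.1}$$
Write $P=\bigoplus_{j<n}P_j$ for the moment, and let $\overline\Delta$ be the reduced coproduct. For $y\in T_n^{(n)}$, write
$$\overline\Delta y=\sum_{i,j\ge1}z_{i,j},\qquad z_{i,j}\in P^{\otimes i}\otimes P^{\otimes j}.$$
Coassociativity says that $z_{i+j,l}=z_{i,j+l}$ in $P^{\otimes(i+j+l)}$ for all $i,j,l\ge1$. Thus $z_{i,r-i}$ is an element $x_r\in P^{\otimes r}$ independent of $i$. The element $x=\sum_{r\geq2} x_r\in D_n$ satisfies $\overline\Delta x=\overline\Delta y$. Since $\overline\Delta$ is injective on $D_n$, this proves (3.1) and completes the induction.

Now let $P=\bigoplus_{n\ge1}P_n$. The union $T=\bigcup_n T^{(n)}$ is a dg bialgebra with underlying coalgebra $T^c(P)$. So $s^{-1}P$ is a $B_\infty$-algebra containing $V$ as a subcomplex.

*Universal property.* Let $B$ be a $B_\infty$-algebra and $f\colon V\to B$ a chain map. Define a dg algebra map $g\colon T\to T_B$ recursively by
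$$g|_W=sf,\qquad g[p_1|\cdots|p_r]=[gp_1|\cdots|gp_r].\tag{3.2}$$
Suppose that $g$ is a bialgebra map on $T^{(n-1)}$. It then sends $P_1,\dots,P_{n-1}$ into the primitives $sB$, so (3.2) makes sense on $D_n$. The dg algebra maps $\Delta g$ and $(g\otimes g)\Delta$ agree on $D_n$, and hence on $T^{(n)}$.

Thus $g$ is a dg bialgebra map, and $g=T^c(g|_P)$ by (3.2). It defines a strict morphism $s^{-1}P\to B$ extending $f$. Every such extension satisfies (3.2), so the extension is unique. Hence $s^{-1}P=\mathsf F(V)$, which proves (1).

Assertion (2) follows because $D\oplus\partial D$ is contractible.

For (3), note that $P_n\cong T_n/D_n$ by (3.1). This is a finite direct sum of tensor products of the modules $W$, $D_j$ and $\partial D_j$. Each $D_j$ is a finite sum of tensor products of modules $P_i$ with $i<j$. Now use induction on $n$. ∎

The construction preserves any additional grading on $V$. If $V$ has basis $v_1,\dots,v_n$, we may therefore pass to *multilinear parts*, in which each $v_i$ occurs exactly once. The multilinear part of $\mathsf F(V)$ is $B_\infty(n)$, up to a shift and a sign twist.

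**Theorem 3.2.** *Over $\mathbb Z$, the complex $B_\infty(n)$ consists of finitely many finitely generated free $\mathbb Z\Sigma_n$-modules, and $B_\infty(n)\to\mathrm{Br}(n)$ is a $\Sigma_n$-equivariant homotopy equivalence. The same therefore holds over every commutative ring.*

*Proof.* The first assertion is the multilinear part of Proposition 3.1(3).

We next show that, over any field,
$$\dim H(B_\infty(n))=n!.\tag{3.3}$$
Give $v_1,\dots,v_n$ degree one, so that $W$ lies in degree zero. Write $\overline\Omega$ for the augmentation ideal of the cobar construction. There are quasi-isomorphisms
$$\mathsf F(V)\longrightarrow\overline\Omega\,T_{\mathsf F(V)}\longleftarrow\overline\Omega\,T(W).$$
The first is the usual bar–cobar comparison. For the second, filter by the number of cobar factors and apply Proposition 3.1(2); this filtration is finite in each weight.

The bialgebra $T(W)$ is the enveloping algebra of the free Lie algebra on $W$. Choose an ordered multihomogeneous basis of this Lie algebra. The multilinear Poincaré–Birkhoff–Witt monomials $\ell_1\cdots\ell_r$ form a basis of the multilinear part of $T(W)$, so there are $n!$ of them. The $\ell_i$ are primitive, so
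$$\Delta(\ell_1\cdots\ell_r)=\sum_{I\subset\{1,\dots,r\}}\ell_I\otimes\ell_{I^c},$$
where $\ell_I$ is the ordered subproduct indexed by $I$.

It follows that the multilinear part of $\overline\Omega\,T(W)$ splits into $n!$ subcomplexes, one for each such monomial. The summand for $\ell_1\cdots\ell_r$ has the ordered set partitions of $\{1,\dots,r\}$ as a basis. It is dual to the part of multidegree $(1,\dots,1)$ in the bar complex of $\Bbbk[t_1,\dots,t_r]$. Its cohomology is therefore one-dimensional, by the Koszul resolution. This proves (3.3).

The map of operads $H(B_\infty)\to H(\mathrm{Br})$ is bijective in arity two, and its target is generated in arity two. It is therefore surjective. By (3.3) it is bijective, over every field.

Over $\mathbb Z$, the cone of $B_\infty(n)\to\mathrm{Br}(n)$ is a bounded complex of finitely generated free $\mathbb Z\Sigma_n$-modules. It is acyclic modulo every prime. Hence it is acyclic, and so equivariantly contractible. ∎

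In particular, (H2) applies to strictly unital $B_\infty$-algebras. The free object of $\mathcal B$ on $V$ is $\mathsf F(V)_+$.

**Corollary 3.3.** *Over a field, the inclusion of brace algebras into $B_\infty$-algebras becomes an equivalence of $\infty$-categories after inverting quasi-isomorphisms. The same holds for strictly unital algebras.*

*Proof.* By Theorem 3.2 and Lemma 2.1, the map from the free $B_\infty$-algebra to the free brace algebra is a quasi-isomorphism in both settings. Apply (H2) and (H3). ∎

## 4. Monoidal $\infty$-categories arising from $B_\infty$-algebras

### 4.1. The functor $\mathbf D$

Comodules over a dg bialgebra are tensored over $\Bbbk$, with the diagonal coaction $x\otimes y\mapsto x_{(0)}\otimes y_{(0)}\otimes x_{(1)}y_{(1)}$.

**Proposition 4.1.** *This tensor product makes $C\mapsto\mathbf{Co}(C)$ a functor from conilpotent dg bialgebras to $\mathcal M$.*

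*Proof.* Every comodule $Y$ has an exhaustive increasing filtration by dg subcomodules whose quotients have trivial coaction. The functor $L$ is exact and preserves filtered colimits. For a trivial comodule $Z$ we have
$$L(X\otimes Z)\cong LX\otimes Z\cong L(Z\otimes X).$$
So if $LX$ is acyclic, then $L(X\otimes Y)$ and $L(Y\otimes X)$ are acyclic. Thus $\otimes$ preserves weak equivalences in each variable.

Complexes act on comodules as the trivial comodules, and $\otimes$ is bilinear for this action. Corestriction along a bialgebra map preserves all of this structure, and it preserves weak equivalences by (K1).

Localization commutes with finite products. The monoidal structure and its $\Bbbk$-linearity therefore descend to $\mathbf{Co}(C)$, functorially in $C$; see [HA, Section 4.1.7] and [Hi2, Section 3]. The tensor product, the action and corestriction preserve direct sums and short exact sequences. By (K1) they preserve all colimits, and the unit is a compact generator. ∎

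Now let $A$ be strictly unital, and put $U=\Omega T_A$. By (K3), the class of $e$ is a central idempotent of $H(U)$. The summands $eU$ and $(1-e)U$ of $U$ are compact and mutually orthogonal, and together they generate $\mathbf{Mod}_U$. Hence
$$\mathbf{Co}(T_A)\simeq\mathcal U_A\times\mathcal N_A,$$
where $\mathcal U_A$ is generated by $eU$ and $\mathcal N_A$ by $(1-e)U$.

Define $\mathbf D(A)$ to be the localization of the category of $T_A$-comodules at the maps whose cone lies in $\mathcal N_A$. Thus
$$\mathbf D(A)=\mathbf{Co}(T_A)/\mathcal N_A\simeq\mathcal U_A.$$

**Proposition 4.2.** *The tensor product of comodules makes $\mathbf D$ a functor $\mathcal B\to\mathcal M$. Moreover:*

1. *there is a natural equivalence $A\simeq\mathrm{End}_{\mathbf D(A)}(\mathbb 1)$ in $\mathbf{Mod}_\Bbbk$;*
2. *for a $B_\infty$-algebra $A$ without unit, the natural monoidal functor $\mathbf{Co}(T_A)\to\mathbf D(A_+)$ is an equivalence.*

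*Proof.* The unit generates $\mathbf{Co}(T_A)$, so every localizing subcategory is a two-sided tensor ideal. This applies to $\mathcal N_A$. A unital morphism $A\to A'$ sends $(1-e)U$ to $(1-e')U'$, and hence sends $\mathcal N_A$ into $\mathcal N_{A'}$. The descent argument of Proposition 4.1 therefore gives a functor from strictly unital $B_\infty$-algebras to $\mathcal M$. The unit of $\mathbf D(A)$ corresponds to the compact generator $eU$ of $\mathcal U_A$.

Regard $A$ as a right module over itself, and consider the comodule maps
$$A\xrightarrow{\ j\ }\widetilde A\xleftarrow{\ u\ }\Bbbk,\qquad j(a)=a\otimes1,\quad u(1)=e\otimes1.$$
Here the source of $j$ has trivial coaction. Both maps are strictly natural in $A$.

By (K2), the map $j$ identifies $A$ with the mapping complex from $\Bbbk$ to $\widetilde A$ in $\mathbf{Co}(T_A)$. Since $\widetilde A\in\mathcal U_A$, this is also the mapping complex in $\mathbf D(A)$. The map $u$ corresponds to the module map $U\to A$ given by $1\mapsto e$. This induces an isomorphism $eH(U)\to H(A)$, so $u$ is invertible in $\mathbf D(A)$. This proves (1).

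By (1) and (H1), the functor $\mathbf D$ inverts quasi-isomorphisms, so it is defined on $\mathcal B$. The functor in (2) induces the evident isomorphism $\Bbbk\oplus H(A)\to H(A_+)$ on endomorphisms of the unit. It is therefore an equivalence. ∎

### 4.2. Comparison with $\boxtimes_A$

Write $T=T_A$. We recall the definitions of [LWZ, Sections 3 and 4] in terms of comodules, after desuspension. A morphism into a cofree bicomodule $T\otimes N\otimes T$, or a coderivation on it, is determined by its *corestriction*, that is, its composite with $\varepsilon\otimes1\otimes\varepsilon$.

Let $N$ be a right module with structure map $\rho_N$. The induced bimodule $\iota(N)$ is the bicomodule $\overline N=T\otimes N\otimes T$ whose differential has corestriction
$$a\otimes y\otimes b\mapsto\rho_N(y\otimes S(a)b).$$
The same formula defines $\iota$ on morphisms. The module $M\boxtimes_AN$ has underlying space $M\otimes T\otimes N$, and its comodule is the cotensor product $\widetilde M\,\square_T\,\overline N$. The associator is obtained by cotensoring $\widetilde M$ with the map $\psi\colon\overline N\,\square_T\,\overline K\to\overline{N\boxtimes_AK}$ whose corestriction is
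$$a\otimes y\otimes c\otimes z\otimes b\mapsto\varepsilon(b)\,y\otimes S(a)c\otimes z.\tag{4.1}$$

**Proposition 4.3.** *The functor $M\mapsto\widetilde M$ is a monoidal triangulated equivalence from $(\mathcal D_\infty(A),\boxtimes_A)$ to the homotopy category of $\mathbf D(A)$.*

*Proof.* It is a triangulated equivalence by (K3).

Give $T\otimes\widetilde N$ the left coaction of its first factor and the diagonal right coaction. The usual untwisting map for Hopf modules is
$$\kappa_N\colon\overline N\to T\otimes\widetilde N,\qquad a\otimes y\otimes b\mapsto a_{(1)}\otimes y\otimes S(a_{(2)})b.$$
It is an isomorphism of graded bicomodules, with inverse $a\otimes y\otimes b\mapsto a_{(1)}\otimes y\otimes a_{(2)}b$. The corestriction of $\kappa_N^{-1}d\,\kappa_N$ is $\rho_N(y\otimes S(a)b)$. Hence $\kappa_N$ commutes with the differentials. The same calculation shows that it is natural for $A_\infty$-morphisms.

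For every right comodule $X$ we have $X\,\square_T\,(T\otimes\widetilde N)=X\otimes\widetilde N$. We obtain natural isomorphisms of dg comodules
$$J_{M,N}\colon\widetilde{M\boxtimes_AN}\to\widetilde M\otimes\widetilde N,\qquad x\otimes c\otimes y\otimes b\mapsto x\otimes c_{(1)}\otimes y\otimes S(c_{(2)})b.$$

Identify the source of $\psi$ with $T\otimes\widetilde N\otimes\widetilde K$ by means of $\kappa_N\,\square\,\kappa_K$. Explicitly, this map is
$$a\otimes y\otimes c\otimes z\otimes b\mapsto a_{(1)}\otimes y\otimes S(a_{(2)})c_{(1)}\otimes z\otimes S(c_{(2)})b.\tag{4.2}$$
Identify the target of $\psi$ with the same bicomodule by means of $(1\otimes J_{N,K})\kappa_{N\boxtimes K}$. The inverse of this second identification has corestriction $\varepsilon\otimes1\otimes1\otimes1\otimes\varepsilon$. Applying it to (4.2) gives (4.1).

Thus $\psi$ becomes the identity of $T\otimes\widetilde N\otimes\widetilde K$. After cotensoring with $\widetilde M$, we see that $J$ carries the associator of $\boxtimes_A$ to the ordinary associator of $\otimes$. Finally, $u$ identifies $\widetilde A$ with the unit. Compatibility with the unit constraints is then automatic [EGNO, Section 2.4]. ∎

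### 4.3. The classification

**Theorem 4.4.** *The functor $\mathbf D\colon\mathcal B\to\mathcal M$ is an equivalence.*

*Proof.* By (H1), it suffices to treat the functor
$$\Psi=\mathrm{End}(\mathbb 1)\circ\mathbf D\colon\mathcal B\to\mathcal E.$$
By Proposition 4.2(1), this is a functor over $\mathbf{Mod}_\Bbbk$. By (H2) and (H3), we must show that for every $V$ the map of $E_2$-algebras
$$\theta_V\colon R=\mathrm{Free}_{E_2}(V)\longrightarrow R'=\Psi(\mathsf F(V)_+)$$
extending the inclusion of $V$ is an equivalence.

*Step 1: reductions.* The underlying complexes of both sides commute with filtered colimits in $V$. We may therefore assume that $V$ is finite-dimensional with zero differential.

We may also enlarge the field. For an extension $K/\Bbbk$, the functor $X\mapsto K\otimes X$ on comodules induces a $\Bbbk$-linear monoidal functor $\mathbf D(A)\to\mathbf D_K(K\otimes A)$ compatible with $j$ and $u$. This gives a map of $E_2$-algebras $\Psi(A)\to\Psi_K(K\otimes A)$ whose underlying map is $A\to K\otimes A$. Its adjoint is an equivalence $K\otimes\Psi(A)\simeq\Psi_K(K\otimes A)$.

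Free algebras commute with extension of scalars, so $K\otimes\theta_V$ is identified with $\theta_{K\otimes V}$. Taking $K=\Bbbk(t)$, we may assume that $\Bbbk^\times$ contains an element $\lambda$ of infinite order.

*Step 2: weights.* The map $V\to0$ gives augmentations of $R$ and $R'$, with augmentation ideals $\overline R$ and $\overline R{}'$. The map $\lambda\cdot\mathrm{id}_V$ gives automorphisms $\sigma$ of these augmented algebras. By naturality, $\theta=\theta_V$ is a map of augmented $E_2$-algebras that commutes with $\sigma$ up to homotopy.

If $\sigma$ acts locally finitely on a vector space $N$, write $N_n$ for the generalized eigenspace of $\lambda^n$, and call it the weight $n$ part. This operation is exact and commutes with filtered colimits. We have
$$H(R)_n=H\big((C_*\mathcal C_2(n)\otimes V^{\otimes n})_{h\Sigma_n}\big),\qquad H(R')_n=H\big(B_\infty(n)\otimes_{\Sigma_n}V^{\otimes n}\big)$$
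for $n\geq 1$. These spaces exhaust $H(\overline R)$ and $H(\overline R{}')$. Theorem 3.2 gives
$$\dim H(R)_n=\dim H(R')_n<\infty.\tag{4.3}$$
The map $H(\theta)$ preserves weights, and in weight one it is the identity of $V$.

*Step 3: bar constructions.* Put $\mathsf B(R)=\Bbbk\otimes_R\Bbbk$, and let $\overline{\mathsf B}(R)$ be its reduced part. The bar filtration gives a cofibre sequence
$$s\overline R\to\overline{\mathsf B}(R)\to Q(R).\tag{4.4}$$
Here $Q(R)$ has an exhaustive increasing filtration with quotients $(s\overline R)^{\otimes r}$ for $r\ge2$. All of this is natural in the augmented algebra, and it applies equally to $R'$.

In particular, $\sigma$ acts locally finitely on the cohomology of each term of (4.4). The cohomology of $Q(R)$ and $Q(R')$ has no weight one part. So $H\mathsf B(\theta)$ is bijective in weight one.

We claim that $H\mathsf B(\theta)$ is surjective. Let $p\colon\mathbf{Mod}_R\to\mathbf{Mod}_\Bbbk$ be extension of scalars along the augmentation, and let $p_*$ be its right adjoint. Then $\mathsf B(R)=pp_*\Bbbk$. Since $p$ is monoidal and $p_*$ is lax monoidal, $H\mathsf B(R)$ is a graded algebra.

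Define $p'$ in the same way for $R'$, and let $\theta^*$ be extension of scalars along $\theta$. The map $\mathsf B(\theta)$ is obtained by applying $p'$ to the canonical map $\theta^*p_*\Bbbk\to p'_*\Bbbk$. This is a map of algebra objects, because it is adjoint to the counit $pp_*\Bbbk\to\Bbbk$. Hence $H\mathsf B(\theta)$ is an algebra homomorphism.

By Proposition 4.2(2), applied to $\mathsf F(V)\to0$, the monoidal functor $p'$ is the forgetful functor on $\mathbf{Co}(T_{\mathsf F(V)})$. Its right adjoint is the cofree comodule functor. Thus $p'p'_*\Bbbk$ is $T_{\mathsf F(V)}$ with its given multiplication. Proposition 3.1(2) now gives
$$H\mathsf B(R')\cong H(T_{\mathsf F(V)})\cong T(sV)$$
as algebras, naturally in $V$. This algebra is generated in weight one, which proves the claim.

*Step 4: induction on weight.* Suppose that $H(\theta)$ is bijective in weights less than $n$. For $r\ge2$, the weight $n$ part of $H(s\overline R)^{\otimes r}$ involves only weights less than $n$. The filtration of $Q$ therefore shows that $HQ(R)_n\to HQ(R')_n$ is bijective.

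From (4.4) we obtain a map from the exact sequence
$$H^{i-1}Q(R)_n\to H^i(s\overline R)_n\to H^i\overline{\mathsf B}(R)_n\to H^iQ(R)_n$$
to the corresponding sequence for $R'$. The outer components are bijective, and the third is surjective by Step 3. By the four lemma, the second is surjective. By (4.3), the map $H(\theta)$ is then bijective in weight $n$.

Hence $\theta_V$ is an equivalence. ∎

## 5. Koszul duality and Hopf algebras

The first consequence extends [LWZ, Theorem B] beyond Hopf algebras and adds uniqueness.

**Corollary 5.1.** *Let $\mathcal C$ be a $\Bbbk$-linear presentably monoidal $\infty$-category with compact unit, and let $\mathrm{Loc}(\mathbb 1)$ be the localizing subcategory generated by the unit. There are a strictly unital brace algebra $E$ and a lax monoidal functor $\mathcal C\to\mathbf D(E)$ that restricts to an equivalence $\mathrm{Loc}(\mathbb 1)\simeq\mathbf D(E)$ in $\mathcal M$. Every strictly unital $B_\infty$-algebra with this property is isomorphic to $E$ in $\mathcal B$.*

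*Proof.* The category $\mathrm{Loc}(\mathbb 1)$ belongs to $\mathcal M$. Theorem 4.4 and Corollary 3.3 give the existence and uniqueness of $E$. The inclusion $\mathbf D(E)\simeq\mathrm{Loc}(\mathbb 1)\subset\mathcal C$ is monoidal and preserves colimits. Its right adjoint is the required lax monoidal functor. ∎

This applies, for instance, to the ind-completion of the bounded derived $\infty$-category of any finite tensor category.

Now let $H$ be a finite-dimensional local Hopf algebra. The kernel of its counit is nilpotent, so $C=H^*$ is conilpotent. Kadeishvili's brace operations [Ka] make $E_H=\Omega C=(\overline\Omega C)_+$ a strictly unital brace algebra. Up to conventions on the order of factors, this is the normalized Yoneda algebra of the trivial module studied in [LWZ].

The unit map $C\to T_{\overline\Omega C}$ is a map of dg bialgebras [Yo, Section 2], and it induces a quasi-isomorphism of cobar constructions. By (K1) and Proposition 4.2(2), we obtain an equivalence
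$$\mathbf{Co}(H^*)\simeq\mathbf D(E_H)\quad\text{in }\mathcal M.\tag{5.1}$$

**Theorem 5.2.** *For finite-dimensional local Hopf algebras $H$ and $H'$, the following are equivalent.*

1. *$E_H$ and $E_{H'}$ are isomorphic in $\mathcal B$.*
2. *$(\mathcal D_\infty(E_H),\boxtimes)$ and $(\mathcal D_\infty(E_{H'}),\boxtimes)$ are equivalent as $\Bbbk$-linear monoidal triangulated categories.*
3. *$H'$ is isomorphic to a Drinfeld twist of $H$.*

*Proof.* (1)$\Rightarrow$(2) follows from Propositions 4.2 and 4.3.

(2)$\Rightarrow$(3). Finite-dimensional $H$-modules are finite-dimensional $H^*$-comodules. The map from such a module to an injective resolution is a weak equivalence. By (K2), these modules therefore form a full monoidal subcategory of the homotopy category of $\mathbf{Co}(H^*)$, and this subcategory is closed under extensions.

Since $H$ is local, it is exactly the extension closure of the unit. By (5.1) and Proposition 4.3, an equivalence as in (2) restricts to a $\Bbbk$-linear monoidal equivalence between the finite-dimensional module categories. Such an equivalence exists precisely when the Hopf algebras are twist equivalent [NS, Theorem 2.2].

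(3)$\Rightarrow$(1). Twisting does not change the coalgebra $H^*$. A normalized twist makes the identity functor of dg $H^*$-comodules into a monoidal equivalence between the two diagonal tensor products. This equivalence is compatible with the action of complexes and preserves weak equivalences. Hence $\mathbf{Co}(H^*)\simeq\mathbf{Co}(H'^*)$ in $\mathcal M$. By (5.1) and Theorem 4.4, $E_H$ and $E_{H'}$ are isomorphic in $\mathcal B$. ∎

**Example 5.3.** If $H$ is commutative, twisting does not change its coproduct. The quasi-isomorphism type of $E_H$ then determines $H$ among finite-dimensional local Hopf algebras, up to isomorphism.

In characteristic two, consider the two Hopf structures on $\Bbbk[x]/(x^2)$ from [LWZ, Section 6]: in one $1+x$ is group-like, and in the other $x$ is primitive. Only the first has a nontrivial group-like element. The two resulting brace structures on $\Bbbk[y]$ are therefore not connected by any zigzag of quasi-isomorphisms of strictly unital $B_\infty$-algebras.
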